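# The matrix Whittaker kernel from formal moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Borodin's theorem that the lifted spectral $z$-measures define determinantal point processes with the matrix Whittaker kernel. The proof covers all admissible parameters and all signs of the variables. Giambelli's formula expresses the moments of the process through a determinant of formal series. After multiplication by the squared Vandermonde determinant, each term is a product of series in one variable, and Cauchy's theorem solves the moment problem. A variance computation excludes multiple points.

## Introduction

Let $z,z'$ be parameters of one of the two types

$$
\begin{aligned}
(*)\quad &z'=\bar z,\quad z\in\mathbb C\setminus\mathbb Z;\\
(**)\quad &z,z'\in(j,j+1)\ \text{ for some } j\in\mathbb Z.
\end{aligned}
$$

Harmonic analysis on the infinite symmetric group attaches to them a probability measure $P_{zz'}$ on the Thoma simplex [KOV], [O]. Rescaling by an independent gamma variable ("lifting") turns it into a point process $\widetilde{\mathcal P}_{zz'}$ on $\mathbb R^*=\mathbb R\setminus\{0\}$. Borodin [B2, Theorem 2.7] proved that the correlation functions of this process are the determinants $\det[K(x_i,x_j)]$, where $K$ is the matrix Whittaker kernel. Our purpose is to prove this theorem directly from the definition of $P_{zz'}$.

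The original proof [B1], [B2] starts from the Murnaghan–Nakayama rule and produces multidimensional integrals, which are then summed by a bijection. A second route first finds the correlation kernel of the $z$-measures on partitions [BO], [Ok]. It also needs the asymptotics of that kernel and a convergence theorem for the processes.

The shortest earlier route known to us, and the closest to ours, is that of Borodin, Olshanski and Strahov [BOS]. They observed that Giambelli's formula survives averaging. This gives determinantal identities in $2n$ variables for averaged ratios of "characteristic polynomials", and they obtain the kernel from jumps of such averages across the real axis. As their introduction points out, the identities are at first only formal, and additional work is needed to turn them into identities of functions.

We keep their algebraic starting point and remove that passage. No random series is evaluated at a complex point, and no limit of point processes is taken. The complex analysis is confined to explicit functions of one variable. Two devices make this possible:

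1. Multiplication by $\prod_{i<j}(x_i-x_j)^2$ removes all denominators and all diagonal terms. The moments can then be read off one variable at a time.
2. The information lost on the diagonals is recovered from one number, the variance of the gamma distribution.

To our knowledge these two steps are new in this problem. The other ingredients have the following sources. Lemma 1.1 and Step 1 of Proposition 1.2 follow [BOS]. The measures $\sigma_n$, and their use for detecting multiple points, come from [O, §3]. Determinants with a logarithmic derivative on the diagonal are familiar for resolvents of random matrices [BE], [GGR]. The relation between the kernel and jumps of Whittaker functions underlies the Riemann–Hilbert problem in [B3]. Apart from the definition of $P_{zz'}$, we quote only textbook facts on Schur functions and Whittaker functions.

Section 1 contains the algebra. Section 2 introduces the kernel and identifies it with a jump. Section 3 solves the moment problem and concludes the proof.

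## 1. Determinantal formula for the moments

Put $t=zz'>0$. Take a point of the Thoma simplex with law $P_{zz'}$ and multiply it by an independent gamma variable with parameter $t$. The result is a random triple $(\alpha,\beta,\gamma)$, where $\alpha,\beta$ are nonincreasing nonnegative sequences and $\gamma\ge0$. Symmetric functions become random variables by the rule

$$
p_1=\gamma+\sum_i\alpha_i+\sum_i\beta_i,\qquad
p_k=\sum_i\alpha_i^k-\sum_i(-\beta_i)^k\quad(k\ge2).
$$

Here $p_1$ is the gamma variable, so $\mathbb Ep_1=t$ and $\mathbb Ep_1^2=t^2+t$.

The measure $P_{zz'}$ is defined by the averages of the Schur functions [O, (1.7), (2.6), (2.7)]. Lifting multiplies the average of $s_\lambda$ by $(t)_{|\lambda|}$. In Frobenius coordinates the definition then reads (cf. [BOS, Introduction])

$$
\mathbb E\,s_{(k_1,\dots,k_d|l_1,\dots,l_d)}=\det[M_{k_il_j}]_{i,j=1}^d,\qquad
M_{kl}=\frac{t\,(1+z)_k(1+z')_k(1-z)_l(1-z')_l}{k!\,l!\,(k+l+1)}.
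\tag{1.1}
$$

The process $\widetilde{\mathcal P}_{zz'}$ consists of the nonzero numbers among the $\alpha_i$ and $-\beta_i$. Let $m(x)$ be the multiplicity of $x\in\mathbb R^*$ in this list. The correlation measure $\widetilde\rho_n$ gives the expected number of ordered $n$-tuples of entries, taken from distinct positions of the list, in a subset of $(\mathbb R^*)^n$. Set

$$
\nu=\gamma\delta_0+\sum_{x\ne0}|x|\,m(x)\,\delta_x,\qquad \sigma_n=\mathbb E\,\nu^{\otimes n}.
$$

Then $\int x^k\,d\nu=p_{k+1}$ for $k\ge0$. On the set where the coordinates are nonzero and pairwise distinct,

$$
\sigma_n=|x_1\cdots x_n|\,\widetilde\rho_n. \tag{1.2}
$$

All series in this section are formal. Let

$$
H(u)=\sum_{k\ge0}h_ku^{-k},\qquad
R(u)=-\frac{H'(u)}{H(u)}=\sum_{k\ge1}p_ku^{-k-1},\qquad
S(u,v)=\sum_{k,l\ge0}\frac{(-1)^ls_{(k|l)}}{u^{k+1}v^{l+1}}.
$$

Pieri's rule $h_ke_l=s_{(k|l-1)}+s_{(k-1|l)}$, valid for $k,l\ge1$, gives

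$$
\frac{H(u)}{H(v)}=\sum_{k,l\ge0}h_ke_l\,u^{-k}(-v)^{-l}=1+(v-u)S(u,v).
\tag{1.3}
$$

Differentiating in $v$ at $v=u$, we get $S(u,u)=R(u)$. Define also

$$
F_{b,b'}(\zeta)=\sum_{k\ge0}\frac{(b)_k(b')_k}{k!}\,(-\zeta)^{-k} \tag{1.4}
$$

and the two-component vectors

$$
\begin{aligned}
\phi(u)&=\bigl(F_{z,z'}(-u),\ u^{-1}F_{1+z,1+z'}(-u)\bigr),\\
\psi(v)&=\bigl(F_{-z,-z'}(v),\ -t\,v^{-1}F_{1-z,1-z'}(v)\bigr).
\end{aligned}
\tag{1.5}
$$

A dot denotes the bilinear scalar product.

**Lemma 1.1.** *We have $\mathbb E\,[H(u)/H(v)]=\phi(u)\cdot\psi(v)$, and hence $\mathbb E\,R(u)=\phi(u)\cdot\psi'(u)$.*

*Proof.* Use (1.1), Pieri's rule, and the identity

$$
l(k+z)(k+z')+k(l-z)(l-z')=(k+l)(t+kl).
$$

They give

$$
\mathbb E\,h_ke_l=\frac{(z)_k(z')_k(-z)_l(-z')_l}{k!\,l!}\Bigl(1+\frac{kl}t\Bigr).
$$

For $kl=0$ this is immediate from (1.1). The two summands are the coefficients of $u^{-k}(-v)^{-l}$ in $\phi_1(u)\psi_1(v)$ and $\phi_2(u)\psi_2(v)$. The second claim follows by differentiation. ∎

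Write $\Delta(u)=\prod_{i<j}(u_i-u_j)$, and let $\operatorname{Res}$ denote the coefficient of $u_1^{-1}\cdots u_n^{-1}$. Define an $n\times n$ matrix $D$ by

$$
D_{ij}=\frac{\phi(u_i)\cdot\psi(u_j)}{u_j-u_i}\quad(i\ne j),\qquad
D_{ii}=\phi(u_i)\cdot\psi'(u_i).
$$

A given difference $u_i-u_j$ occurs at most twice in a term of $\det D$. Thus $\Delta^2\det D$ is a formal Laurent series in the $u_i^{-1}$.

**Proposition 1.2.** *For every polynomial $Q$ in $n$ variables,*

$$
\int Q\,\Delta^2\,d\sigma_n=\operatorname{Res}\bigl(u_1\cdots u_n\,Q(u)\,\Delta(u)^2\det D\bigr). \tag{1.6}
$$

*Proof.* We work with formal Laurent series, with $\Delta$ inverted, and take expectations coefficientwise. Let

$$
G=[S(u_i,u_j)]+C,\qquad C_{ii}=0,\qquad C_{ij}=(u_j-u_i)^{-1}\quad(i\ne j).
$$

By (1.3),

$$
G_{ii}=R(u_i),\qquad G_{ij}=\frac{H(u_i)}{H(u_j)}\,C_{ij}\quad(i\ne j).
$$

Therefore $\mathbb EG=D$ by Lemma 1.1.

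**Step 1.** Giambelli's formula [M, I.3, Ex. 9] states that

$$
s_{(k_1,\dots,k_d|l_1,\dots,l_d)}=\det[s_{(k_i|l_j)}].
$$

So (1.1) says that $\mathbb E\det[s_{(k_i|l_j)}]=\det[\mathbb Es_{(k_i|l_j)}]$. By antisymmetry this holds for arbitrary nonnegative $k_i,l_j$. Consequently $\mathbb E$ commutes with every minor of $[S(u_i,u_j)]$. The determinant of $G$ is a linear combination of these minors with nonrandom coefficients, the complementary minors of $C$. Hence $\mathbb E\det G=\det D$.

**Step 2.** The factors $H(u_i)$ cancel from $\det G$, leaving

$$
\det G=\det\bigl(\operatorname{diag}(R(u_i))+C\bigr).
$$

Expand this as a sum over permutations and multiply by $u_1\cdots u_nQ\Delta^2$. If a permutation moves $j$, its term is a polynomial in $u_j$, and $\operatorname{Res}$ annihilates it. Only the identity permutation remains. Since the coefficient of $u^{-1}$ in $u^{k+1}R(u)$ is $\int x^k\,d\nu$, we obtain

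$$
\operatorname{Res}\bigl(u_1\cdots u_nQ\Delta^2\det G\bigr)=\int Q\,\Delta^2\,d\nu^{\otimes n}.
$$

Taking expectations and using Step 1 gives (1.6). ∎

## 2. The matrix Whittaker kernel

Put $a=(z+z')/2$ and $\mu=(z-z')/2$. Then $a$ is real, $\mu$ is real or purely imaginary, and $|\Re\mu|<1/2$. For $x>0$ let

$$
A_\pm(x)=x^{-1/2}W_{\pm a+\frac12,\,\mu}(x),\qquad
B_\pm(x)=x^{-1/2}W_{\pm a-\frac12,\,\mu}(x),
$$

where $W$ is the Whittaker function. Set

$$
c_\pm=\frac1{\Gamma(\pm z)\Gamma(\pm z')},\qquad c_0=\frac{\sqrt{\sin\pi z\,\sin\pi z'}}\pi .
$$

The reflection formula gives $c_+c_-=t\,c_0^2$. The *matrix Whittaker kernel* is the real kernel on $\mathbb R^*$ defined, for $x,y>0$, by

$$
\begin{aligned}
K(\pm x,\pm y)&=c_\pm\,\frac{A_\pm(x)B_\pm(y)-B_\pm(x)A_\pm(y)}{x-y},\\
K(x,-y)=-K(-y,x)&=c_0\,\frac{A_+(x)A_-(y)+tB_+(x)B_-(y)}{x+y}.
\end{aligned}
\tag{2.1}
$$

The signs in the first line agree, and diagonal values are defined by continuity.

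From now on $F_{b,b'}$ denotes the function

$$
F_{b,b'}(\zeta)=e^{\zeta/2}\zeta^{(b+b'-1)/2}\,W_{\frac{1-b-b'}2,\,\frac{b-b'}2}(\zeta).
$$

We use three classical facts [E, Chapter 6].

* The function $F_{b,b'}$ is entire and symmetric in $b,b'$. It is holomorphic in $\zeta$ for $|\arg\zeta|\le5\pi/4$, and (1.4) is its uniform asymptotic expansion at infinity in this sector.
* In the same sector, $W_{\kappa,\mu}(\zeta)=O(|\zeta|^{1/2-|\Re\mu|-\varepsilon})$ as $\zeta\to0$, for every $\varepsilon>0$.
* For $\Re b>0$ and $|\arg\zeta|<\pi$,
$$
F_{b,b'}(\zeta)=\frac1{\Gamma(b)}\int_0^\infty y^{b-1}e^{-y}(1+y/\zeta)^{-b'}dy .
$$

By Cauchy's estimates, the first two statements may be differentiated for $|\arg\zeta|\le\pi$. The third implies, for $x>0$,

$$
\frac{F_{b,b'}(-x+i0)-F_{b,b'}(-x-i0)}{2\pi i}
=\frac{x^{b+b'-1}e^{-x}}{\Gamma(b)\Gamma(b')}\,F_{1-b,1-b'}(x).
\tag{2.2}
$$

Indeed, for $\Re b>0>\Re b'$ the left side is

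$$
\frac{\sin\pi b'}{\pi\,\Gamma(b)}\int_x^\infty y^{b-1}e^{-y}(y/x-1)^{-b'}dy,
$$

and shifting $y$ by $x$ gives the right side. Both sides of (2.2) are entire in $b,b'$, so it holds in general.

Call a holomorphic function $\Phi$ on $\mathbb C\setminus\mathbb R$ *admissible* if

* it is continuous up to $\mathbb R^*$ from each side;
* it is $O(|u|^{-\theta})$ at $0$ for some $\theta<1$;
* at infinity it has a uniform asymptotic expansion in a Laurent series in $u^{-1}$, the same in both half-planes.

Polynomial multiples of admissible functions are admissible. Let $\operatorname{Res}\Phi$ be the coefficient of $u^{-1}$ in the expansion, and define the jump

$$
[\Phi](x)=\frac{\Phi(x-i0)-\Phi(x+i0)}{2\pi i}.
$$

**Lemma 2.1.** *If $\Phi$ is admissible, then $[\Phi]$ is integrable and $\operatorname{Res}\Phi=\int_{\mathbb R}[\Phi](x)\,dx$.*

*Proof.* The jump is integrable at $0$, and it decays faster than any power at infinity. Cauchy's theorem in the two half-discs of radius $T$, indented at $0$, gives

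$$
\int_{-T}^T[\Phi](x)\,dx=\frac1{2\pi i}\oint_{|u|=T}\Phi(u)\,du.
$$

The indentations contribute nothing because $\theta<1$. Let $T\to\infty$. ∎

Formula (1.5) now defines a function $\phi$ holomorphic off $[0,\infty)$ and a function $\psi$ holomorphic off $(-\infty,0]$. Their asymptotic expansions are the series of Section 1. At the origin,

$$
\phi(u)=O(|u|^{a-|\Re\mu|-\varepsilon}),\qquad
\psi(u),\ u\psi'(u)=O(|u|^{-a-|\Re\mu|-\varepsilon}).
$$

Since $2|\Re\mu|<1$, the functions $\phi_k\psi_l$ and $u\,\phi\cdot\psi'$ are admissible. At each point of $\mathbb R^*$ only one of $\phi,\psi$ has a jump. Accordingly we put

$$
(f,g)=([\phi],\psi)\ \text{ on }(0,\infty),\qquad (f,g)=(\phi,[\psi])\ \text{ on }(-\infty,0),
$$

and obtain

$$
[\phi_k\psi_l]=f_kg_l,\qquad [\phi\cdot\psi']=f\cdot g'. \tag{2.3}
$$

**Proposition 2.2.** *We have $f(x)\cdot g(x)=0$. The kernel*

$$
L(x,y)=\frac{f(x)\cdot g(y)}{y-x},\qquad L(x,x)=f(x)\cdot g'(x),
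$$

*satisfies*

$$
L(x,y)=\operatorname{sgn}(x)\,\frac{w(x)}{w(y)}\,K(x,y) \tag{2.4}
$$

*for a positive function $w$. The functions $f_kg_l$ and $f\cdot g'$ decay exponentially at infinity.*

*Proof.* Let $r(x)=|x|^ae^{-x/2}$ for $x\in\mathbb R^*$. For $x>0$ the definitions give

$$
\begin{aligned}
F_{-z,-z'}(x)&=A_+(x)/r(x), & F_{1-z,1-z'}(x)&=xB_+(x)/r(x),\\
F_{z,z'}(x)&=r(-x)A_-(x), & F_{1+z,1+z'}(x)&=x\,r(-x)B_-(x).
\end{aligned}
$$

Substituting these in (1.5) and (2.2), we find

$$
\begin{aligned}
f(x)&=c_+\,r(x)\,\bigl(B_+(x),\ t^{-1}A_+(x)\bigr), &
g(x)&=r(x)^{-1}\bigl(A_+(x),\ -tB_+(x)\bigr),\\
f(-x)&=r(-x)\,\bigl(A_-(x),\ -B_-(x)\bigr), &
g(-x)&=-c_-\,r(-x)^{-1}\bigl(B_-(x),\ A_-(x)\bigr).
\end{aligned}
$$

Thus $f\cdot g=0$, and $L$ is continuous on the diagonal. Take $w=r$ on $(0,\infty)$ and $w=r/c_0$ on $(-\infty,0)$. Comparing the four scalar products with (2.1), and using $c_+c_-=tc_0^2$, gives (2.4). The last claim follows from the exponential decay of $A_\pm,B_\pm$ and their derivatives. ∎

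## 3. The correlation functions

**Proposition 3.1.** *For every $n\ge1$, the following measures on $\mathbb R^n$ are equal:*

$$
\Delta^2\,\sigma_n=\Delta^2\,|x_1\cdots x_n|\,\det[K(x_i,x_j)]\,dx. \tag{3.1}
$$

*Proof.* Expand the determinant and the scalar products in $u_1\cdots u_nQ\Delta^2\det D$. The result is a finite sum of products $\Phi_1(u_1)\cdots\Phi_n(u_n)$. Each $\Phi_i$ is a monomial times one of the admissible functions $\phi_k\psi_l$ or $u\,\phi\cdot\psi'$.

Apply Lemma 2.1 to each factor. By (2.3), this replaces $\phi,\psi$ by $f,g$ throughout, and so replaces $D$ by $[L(x_i,x_j)]$. Formulas (1.6) and (2.4) now give

$$
\int Q\Delta^2\,d\sigma_n
=\int Q\Delta^2\,x_1\cdots x_n\det[L(x_i,x_j)]\,dx
=\int Q\Delta^2\,|x_1\cdots x_n|\det[K(x_i,x_j)]\,dx .
$$

Hence the two sides of (3.1) have the same moments.

Both sides have an exponential moment in total variation. On the right, the density is a finite sum of products of integrable, exponentially decaying functions of one variable. On the left, $\nu$ has mass $p_1$ and is supported in $[-p_1,p_1]$, so

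$$
\int e^{\varepsilon\sum|x_i|}\,d\sigma_n\le\mathbb E\bigl[p_1^ne^{n\varepsilon p_1}\bigr]<\infty\qquad(n\varepsilon<1).
$$

The Fourier transform of the difference is therefore real-analytic on $\mathbb R^n$. Its Taylor series at $0$ vanishes, so the difference is zero. ∎

By (1.2), this determines $\widetilde\rho_n$ off the diagonals. For $n=1$ it gives $\sigma_1=|x|K(x,x)\,dx$ on all of $\mathbb R$. In particular $\mathbb E\gamma=\sigma_1(\{0\})=0$, and

$$
p_1=\sum_x|x|\,m(x)\ \text{ almost surely},\qquad \int|x|\,K(x,x)\,dx=t. \tag{3.2}
$$

It remains to exclude multiple points, for which we need two integrals.

**Lemma 3.2.** *We have*

$$
\int K(x,y)^2\,dy=K(x,x)\quad(x\in\mathbb R^*),\qquad
\iint(x-y)^2K(x,y)^2\,dx\,dy=2t .
$$

*Proof.* By (2.1), $K(y,x)=\operatorname{sgn}(xy)K(x,y)$. Together with (2.4) this gives

$$
\bigl(f(x)\cdot g(y)\bigr)\bigl(f(y)\cdot g(x)\bigr)=-(x-y)^2K(x,y)^2. \tag{3.3}
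$$

The function $\phi\cdot\psi$ has jump $f\cdot g=0$. It is $O(|u|^{-\theta})$ at $0$ with $\theta<1$, and it tends to $1$ at infinity. By Liouville's theorem, $\phi\cdot\psi\equiv1$.

Fix $x\in\mathbb R^*$ and put

$$
\Phi(u)=\frac{\bigl(f(x)\cdot\psi(u)\bigr)\bigl(\phi(u)\cdot g(x)\bigr)}{(u-x)^2}.
$$

Near $u=x$, both factors in the numerator continue analytically from either half-plane.

* If $x>0$, the first factor is $f(x)\cdot g(u)=(u-x)L(x,u)$. The second is $\phi(u)\cdot\psi(x)\to1$.
* If $x<0$, the first factor is $\phi(x)\cdot\psi(u)\to1$. The second is $f(u)\cdot g(x)=(x-u)L(u,x)$.

Since $L(x,x)=\operatorname{sgn}(x)K(x,x)$, in both cases $\Phi(u)-K(x,x)/(u-x)$ is admissible. Its jump at $y\ne x$ is $-K(x,y)^2$, by (2.3) and (3.3). Its coefficient of $u^{-1}$ at infinity is $-K(x,x)$, because $\Phi=O(u^{-2})$. Lemma 2.1 gives the first formula.

For the second, put $N_{kl}=\int f_kg_l\,dx=\operatorname{Res}\phi_k\psi_l$. The expansions

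$$
\phi=(1+t/u,\ 1/u)+O(u^{-2}),\qquad \psi=(1-t/u,\ -t/u)+O(u^{-2})
$$

give $N_{11}=N_{22}=0$, $N_{12}=-t$ and $N_{21}=1$. By (3.3), the double integral equals $-\sum_{k,l}N_{kl}N_{lk}=2t$. ∎

**Proposition 3.3.** *Almost surely, $m(x)\le1$ for all $x\in\mathbb R^*$.*

*Proof.* Let

$$
I=\int x^2K(x,x)\,dx=\mathbb E\sum_xx^2m(x)<\infty.
$$

The function $K(x,y)^2$ is nonnegative and symmetric. Expanding $(x-y)^2$ in Lemma 3.2 therefore gives the absolutely convergent integral

$$
\iint xy\,K(x,y)^2\,dx\,dy=I-t.
$$

Square the first equality of (3.2) and take expectations. Proposition 3.1 with $n=2$ evaluates the terms with $x\ne y$:

$$
\begin{aligned}
t^2+t=\mathbb Ep_1^2
&=\mathbb E\sum_xx^2m(x)^2+\iint\bigl(|xy|\,K(x,x)K(y,y)-xy\,K(x,y)^2\bigr)\,dx\,dy\\
&=\mathbb E\sum_xx^2m(x)^2+t^2-(I-t).
\end{aligned}
$$

Thus $\mathbb E\sum_xx^2\,m(x)\bigl(m(x)-1\bigr)=0$. Every summand is nonnegative, so all of them vanish almost surely. ∎

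We can now state the theorem in full.

**Theorem 3.4** ([B2, Theorem 2.7]). *Let $z,z'$ satisfy $(*)$ or $(**)$. For every $n\ge1$, the $n$th correlation measure of $\widetilde{\mathcal P}_{zz'}$ is absolutely continuous on $(\mathbb R^*)^n$, with density*

$$
\widetilde\rho_n(x_1,\dots,x_n)=\det[K(x_i,x_j)]_{i,j=1}^n,
$$

*where $K$ is the matrix Whittaker kernel (2.1).*

*Proof.* Off the diagonals, combine (1.2) and (3.1). By Proposition 3.3, $\widetilde\rho_n$ gives the diagonals no mass. ∎

**Remark 3.5.** The equality $\gamma=0$ and the absence of multiple points were first established in [O, Theorem 6.1] and [B1, Theorem 2.5.1]. Neither was assumed here; they came out of the cases $n=1$ and $n=2$.
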